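\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmNN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\gp}{gp}

\begin{document}

\title{A short proof of Strebel's condition for finite presentability\\ of abelian-by-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R. Strebel proved that the split extension of a tame module by a finitely generated nilpotent group is finitely presented. A short proof of this theorem is given. It examines the commutators that survive in truncated presentations and applies tameness to a single character, a limiting direction of the shortest among them.
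\end{abstract}

\section{Introduction}

In a finitely generated group with an abelian normal subgroup, it may take infinitely many relations to express that this subgroup is abelian. The wreath product $\Z\wr\Z$ is the standard example. G. Baumslag \cite{Bau73} and V. N. Remeslennikov \cite{Rem73} found that suitable module relations can make all but finitely many of these commutator relations redundant.
\smallskip

\textbf{1.} R. Bieri and R. Strebel determined in \cite{BiSt80} when this happens in a metabelian group. A finitely generated extension of an abelian group $A$ by an abelian group $Q$ is finitely presented precisely when the $\Z Q$-module $A$ is \emph{tame}. This means that, for each non-zero homomorphism $\chi\colon Q\to\R$, the module is finitely generated over at least one of the monoids $\{\chi\geq0\}$ and $\{\chi\leq0\}$.

In \cite{Str14}, Strebel defines tameness for nilpotent $Q$ by imposing a condition of this kind along each factor of a central series (see Definition \ref{def:tame}). His main result, which is applied in \cite{GrSt11}, reads:

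\begin{thmNN}[{\cite[Theorem 4.1]{Str14}}]
If $A$ is a finitely generated, tame module over a finitely generated nilpotent group $Q$, then $Q\ltimes A$ is finitely presented.
\end{thmNN}

\textbf{2.} The proof in \cite{Str14}, the only one we know of, specifies a finite set of relations in advance and then derives all the others. It first passes to a subgroup of finite index whose central factors are torsion-free, and so has to show that tameness survives this passage and a change of generators. It then derives a diagonal form of the criterion for the invariant $\Sigma^0$. Both steps depend on a Hilbert basis theorem for certain monoid rings. Next, finite open covers of the character spheres are fed into a geometric lemma from \cite{Str84}, which returns a radius for each central factor. Finally, two nested inductions on ordered words yield the missing commutator relations. Recent work on the metabelian case, such as \cite{Wan21} and \cite{Jay26}, still relies on the corresponding construction of \cite{BiSt80}.
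\smallskip

\textbf{3.} The proof given here needs none of these steps. We list the relations of $Q\ltimes A$ in an arbitrary order and let $G_n$ be the group defined by the first $n$ of them. If the normal closure of the module generators is non-abelian in every $G_n$, then the shortest surviving commutators in a suitable coset move off to infinity. A limiting direction gives one character, and tameness at this character shows that the commutators were trivial after all. Since the character is found before the hypothesis is used, no estimate has to be uniform over a sphere. Since only one central factor is involved, there is no induction and there are no normal forms.

Section \ref{sec:tame} contains the definitions and the one consequence of them that we need. Section \ref{sec:exhaustions} produces the character, and Section \ref{sec:construction} proves the theorem. Section \ref{sec:remarks} notes an extension to polycyclic groups. We quote only the following classical facts. Finitely generated nilpotent groups are polycyclic; a polycyclic group is finitely presented and all its subgroups are finitely generated; and its integral group ring is noetherian (P. Hall \cite{Hal54}; see \cite[2.2.4 and 15.3.3]{Rob96}).
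\smallskip

\textbf{4.} Several ideas in the proof come from earlier work. The two commutator deductions in Section \ref{ssec:step2} and the use of the euclidean norm are due to Bieri and Strebel \cite{BiSt80}, and their application to the factors of a central series is due to Strebel \cite{Str14}. Obtaining a half-space as a limit of large balls is a familiar device in topological dynamics; see M. Boyle and D. Lind \cite{BoLi97}, and S. Donoso, A. Maass and S. Petite \cite{DMP22}. Our contribution is Lemma \ref{lem:half-space}, which adapts this device to exhaustions of nilpotent groups, and its application to truncated presentations.

\section{The invariant $\Sigma^0$ and tame modules}
\label{sec:tame}

Modules are right modules, and $x^g=g^{-1}xg$. The subgroup generated by a set $Y$ is written $\gp(Y)$.

\subsection{Definitions}

A \emph{character} of a finitely generated group $P$ is a homomorphism $\chi\colon P\to\R$. The rays $[\chi]=\R_{>0}\,\chi$ of the non-zero characters form the sphere $S(P)$. For $K\leq P$, the subsphere $S(P,K)$ consists of the rays of those that vanish on $K$. Put $P_\chi=\{p\in P\mid\chi(p)\geq0\}$ and, for a finitely generated $\Z P$-module $M$,
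\[
\Sigma^0(P;M)=\{[\chi]\in S(P)\mid M\text{ is finitely generated over }\Z P_\chi\}.
\]

\begin{definition}[{\cite[Definition 3.1]{Str14}}]
\label{def:tame}
A module $A$ over a finitely generated nilpotent group $Q$ is \emph{tame} if one can choose a finite generating set $\cA$ of $A$ and a central series $Q=Q_1\geq\cdots\geq Q_{k+1}=\{1\}$ so that
\begin{equation}
\label{eq:tame}
S(Q_i,Q_{i+1})\subseteq\Sigma^0(Q_i;\cA\cdot\Z Q_i)\cup-\Sigma^0(Q_i;\cA\cdot\Z Q_i)
\qquad(1\leq i\leq k).
\end{equation}
\end{definition}

\subsection{The relations supplied by a point of $\Sigma^0$}

\begin{lem}
\label{lem:relations}
Let the $\Z P$-module $M$ be generated by the finite set $\cA$, and let $[\chi]\in\Sigma^0(P;M)$. Then there is a finite set $T\subseteq P$, on which $\chi$ is positive, such that $\cA$ lies in the additive span of $\cA\cdot T$.
\end{lem}

\begin{proof}
A finite set generating $M$ over $\Z P_\chi$ lies in the additive span of $\cA\cdot E$ for some finite $E\subseteq P$. So $\cA\cdot EP_\chi$ spans $M$. Choose $p\in P$ with $\chi$ positive on $Ep$. Then $\chi$ is positive on $EP_\chi p$, and $\cA\cdot EP_\chi p$ spans $M\cdot p=M$. Finitely many elements of $EP_\chi p$ suffice to express the members of $\cA$.
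\end{proof}

\begin{remark}
This is the easy half of the criterion \cite[Proposition 2.8]{Str14}, which goes back to \cite[Proposition 2.1]{BiSt80}.
\end{remark}

\section{Exhaustions of nilpotent groups}
\label{sec:exhaustions}

The next lemma involves neither modules nor presentations.

\begin{lem}
\label{lem:half-space}
Let $Q=Q_1\geq\cdots\geq Q_{k+1}=\{1\}$ be a central series of a finitely generated nilpotent group, and let $X_1\subseteq X_2\subseteq\cdots$ be proper subsets of $Q$ with union $Q$. Then there are an index $i$, a point $[\chi]\in S(Q_i,Q_{i+1})$, an infinite set $N$ of positive integers and elements $q_n\in Q\smallsetminus X_n$ with the following property: for each $s\in Q_i$ with $\chi(s)>0$, both $sq_n$ and $q_ns$ lie in $X_n$ for all large $n\in N$.
\end{lem}

\begin{proof}
Call a subset of $Q$ \emph{small} if it lies in some $X_n$. A finite union of small sets is small. Every coset of $Q_{k+1}=\{1\}$ is small, but $Q_1=Q$ is not. So there is an index $i$ such that all cosets of $Q_{i+1}$ are small while some coset $gQ_i$ is not. As $Q_i/Q_{i+1}$ is a finitely generated abelian group, there is an epimorphism $\vartheta\colon Q_i\to\Z^d$ whose kernel contains $Q_{i+1}$ with finite index.

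For each $n$, choose $q_n=gh_n\in gQ_i\smallsetminus X_n$ so that the lattice point $x_n=\vartheta(h_n)$ has the least possible euclidean norm. For every $r$, the set $\{gh\mid h\in Q_i,\ \norm{\vartheta(h)}\leq r\}$ is a finite union of cosets of $Q_{i+1}$ and so is small. Hence $\norm{x_n}\to\infty$; in particular, $d\geq1$. Along some infinite set $N$ of indices, the vectors $x_n/\norm{x_n}$ converge to a unit vector $u$. Define
\[
\chi(h)=-\langle u,\vartheta(h)\rangle\qquad(h\in Q_i).
\]
This character is non-zero and vanishes on $Q_{i+1}$.

Suppose $\chi(s)>0$ and put $y=\vartheta(s)$. Along $N$,
\[
\frac{\norm{x_n+y}^2-\norm{x_n}^2}{\norm{x_n}}
=\frac{2\langle x_n,y\rangle+\norm{y}^2}{\norm{x_n}}
\longrightarrow-2\chi(s)<0.
\]
So $\norm{x_n+y}<\norm{x_n}$ for all large $n\in N$. Now
\begin{equation}
\label{eq:two-sides}
q_ns=g\cdot h_ns\qquad\text{and}\qquad sq_n=g\cdot s^gh_n.
\end{equation}
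Since the series is central, $\vartheta(s^g)=\vartheta(s)$, so $\vartheta$ sends both $h_ns$ and $s^gh_n$ to $x_n+y$. By the minimality of $\norm{x_n}$, both elements in \eqref{eq:two-sides} lie in $X_n$ for all large $n\in N$.
\end{proof}

\section{Construction of a finite presentation}
\label{sec:construction}

\begin{thm}
\label{thm:main}
If $A$ is a finitely generated, tame module over a finitely generated nilpotent group $Q$, then $G=Q\ltimes A$ is finitely presented.
\end{thm}

Fix $\cA$ and $\{Q_i\}$ satisfying \eqref{eq:tame}. We approximate $G$ by finitely presented groups, show that the conjugates of $\cA$ commute in one of them, and then add finitely many module relations.

\subsection{Step 1: the groups $G_n$}

The free product $H=Q*F(\cA)$ of $Q$ and the free group on $\cA$ is finitely presented and maps onto $G$. List the elements of the kernel as $r_1,r_2,\ldots$, and let $G_n$ be the quotient of $H$ by the normal closure of $\{r_1,\ldots,r_n\}$. Each $G_n$ is finitely presented, contains $Q$ and maps onto $G$. Any finitely many relations of $G$ hold in $G_n$ for all large $n$.

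Let $B_n$ be the subgroup of $G_n$ generated by the image of $\cA$, and put
\[
X_n=\{q\in Q\mid B_n\text{ commutes elementwise with }B_n^{\,q}\}.
\]
The sets $X_n$ increase with $n$. Their union is $Q$, because $q\in X_n$ as soon as the finitely many relations $[a,b^q]=1$ with $a,b\in\cA$ hold in $G_n$, and these relations hold in $G$.

\subsection{Step 2: some $X_n$ is all of $Q$}
\label{ssec:step2}

Suppose not, and take $i$, $\chi$, $N$ and $q_n$ from Lemma \ref{lem:half-space}. By \eqref{eq:tame}, there is a sign $\varepsilon$ with $[\varepsilon\chi]\in\Sigma^0(Q_i;\cA\cdot\Z Q_i)$. Lemma \ref{lem:relations} gives a finite set $T\subseteq Q_i$, on which $\varepsilon\chi$ is positive, such that each $a\in\cA$ is equal in $G$ to a word in the conjugates $b^t$ with $b\in\cA$ and $t\in T$. These are finitely many relations, so
\begin{equation}
\label{eq:inclusion}
B_n\leq\gp(B_n^{\,t}\mid t\in T)\quad\text{for all large }n.
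\end{equation}
Moreover, $\chi(t^\varepsilon)>0$ for each $t\in T$. We can therefore fix $n\in N$ so large that \eqref{eq:inclusion} holds and that $t^\varepsilon q_n$ and $q_nt^\varepsilon$ lie in $X_n$ for all $t\in T$. Write $B=B_n$ and $q=q_n$.

\begin{itemize}
\item If $\varepsilon=1$, then $B$ commutes with $B^{tq}$ for each $t\in T$. By \eqref{eq:inclusion}, the subgroup generated by the $B^{tq}$ contains $B^q$.
\item If $\varepsilon=-1$, then $B$ commutes with $B^{qt^{-1}}$, and so $B^t$ commutes with $B^q$, for each $t\in T$. By \eqref{eq:inclusion}, the subgroup generated by the $B^t$ contains $B$.
\end{itemize}
In both cases $B$ commutes with $B^q$, which contradicts $q_n\notin X_n$.

\subsection{Step 3: conclusion}

Choose $n$ with $X_n=Q$. For all $p,q\in Q$ we have $[B_n^{\,p},B_n^{\,q}]=[B_n,B_n^{\,qp^{-1}}]^p=1$, so $M=\gp(B_n^{\,q}\mid q\in Q)$ is abelian. Conjugation makes $M$ a $\Z Q$-module generated by the image of $\cA$, and $G_n=QM$. The epimorphism $G_n\to G$ is the identity on $Q$ and maps $M$ into $A$, so its kernel is a submodule of $M$. As $\Z Q$ is noetherian, this submodule is finitely generated. Thus $G$ is the quotient of the finitely presented group $G_n$ by the normal closure of a finite set. This proves Theorem \ref{thm:main}.\qed

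\section{Concluding remarks}
\label{sec:remarks}

\subsection{On the role of centrality}

The series being central was used only to see that $\vartheta(s^g)=\vartheta(s)$. Keeping track of $g$ instead gives a statement for polycyclic groups. For a character $\chi$ of a normal subgroup of $Q$ and $g\in Q$, write $\chi^g(s)=\chi(s^g)$.

\begin{prp}
Let $Q=Q_1\geq\cdots\geq Q_{k+1}=\{1\}$ be a series of normal subgroups, with abelian factors, of a polycyclic group $Q$. Let $A$ be a $\Z Q$-module generated by a finite set $\cA$. Assume that, for all $i\leq k$, all $g\in Q$ and all $[\chi]\in S(Q_i,Q_{i+1})$, at least one of $[\chi^g]$ and $[-\chi]$ lies in $\Sigma^0(Q_i;\cA\cdot\Z Q_i)$. Then $Q\ltimes A$ is finitely presented.
\end{prp}

\begin{proof}
Construct $i$, $g$, $q_n$, $N$ and $\chi$ as in the proof of Lemma \ref{lem:half-space}. By \eqref{eq:two-sides} and the computation preceding it, $sq_n\in X_n$ for large $n\in N$ if $\chi^g(s)>0$, and $q_ns\in X_n$ for large $n\in N$ if $\chi(s)>0$. In Step 2, the case $\varepsilon=1$ uses only the first of these conclusions, and it now applies with $\chi^g$ in place of $\chi$. The case $\varepsilon=-1$ uses only the second. Steps 1 and 3 are unchanged.
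\end{proof}

\subsection{On the scope of the argument}

a) The construction in \cite{Str14} names a finite presentation in terms of its radii. The argument above proves that a finite presentation exists, which is what the theorem asserts, but it gives no bound for the index $n$ in Step 3.

b) Like the theorem itself, the proof concerns split extensions. The splitting enters in Step 1, where it places $Q$ inside each $G_n$ and so gives a meaning to the conjugates $B_n^{\,q}$.

\end{document}
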